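\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Topological stability of maps on singular spaces}
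\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topologically stable maps from a compact semianalytic set to a manifold are open and dense among all smooth maps. This extends the Thom--Mather theorem to singular sources, and Pignoni's stability theorem for stratified Morse functions to targets of any dimension. The method also works on orbit spaces and relative to a fixed map. We deduce that, for a compact Lie group acting on a compact manifold, a generic invariant map is equivariantly topologically stable, and that on a compact Hamiltonian $G$-space the reduced energy-momentum map of a generic invariant Hamiltonian is topologically stable, singular momentum values included. The proofs rest on a division of an arbitrary smooth perturbation into a part induced from a polynomial unfolding and a remainder that vanishes to second order on the critical set.
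\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A smooth map $f:X\to N$ is called \textbf{topologically stable} if every smooth map $f'$ close enough to $f$ fits into a commutative square:
\begin{center}
\begin{tikzcd}
X\arrow[r,"f"]\arrow[d,"\phi"'] & N\arrow[d,"\psi"]\\
X\arrow[r,"f'"] & N
\end{tikzcd}
\end{center}
in which $\phi$ and $\psi$ are homeomorphisms. When $X$ is a compact manifold, the Thom--Mather theorem \cite{Th,Ma1,Ma2,GWPL} says that such maps are dense. Many maps of interest, however, are defined on singular spaces: varieties, sets cut out by inequalities, or quotients by a symmetry group. The problem addressed here is whether stable maps are still dense on such spaces.

For real-valued functions the answer is given by stratified Morse theory: Pignoni \cite{Pi} proved density and stability of Morse functions on stratified analytic sets (see also \cite{GoMa}). For targets of dimension two or more the problem has, to our knowledge, remained open, even for compact real algebraic sets. There is a local theory of germs on varieties, which works with smooth vector fields tangent to the variety under finiteness hypotheses \cite{BrRo,Da}, and Grigoriev \cite{Gr} obtains Whitney stratifications of the image of a semialgebraic set under a generic smooth map. Neither yields a density theorem. The first of our main results, Theorem \ref{semithm}, solves the problem:
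\begin{itemize}
\item for every compact semianalytic set $X$ and every manifold $N$, the topologically stable maps are open and dense in $C^\infty(X,N)$.
\end{itemize}
Mather's proof in the smooth case starts by embedding a generic map in an infinitesimally stable unfolding. On a singular space such an unfolding need not exist for any map at all.

\begin{Ex}
Let $X\subset [-1,1]^2\times \prod_{i=1}^k[2i,2i+1]$ be given by the equation:
\[
xy(y-x)(y-z_1x)\cdots(y-z_kx)=0.
\]
A smooth flow that preserves $X$ fixes the axis $\{x=y=0\}$ pointwise, because the $z_i$ are cross-ratios of the sheets meeting there. If $k>\dim N$, then any smooth map $X\to N$ has a fiber that contains a curve in the axis. Along this curve, finitely many unfolding parameters and smooth changes of coordinates account for only a finite-dimensional space of infinitesimal deformations.
\end{Ex}

The second main result, Theorem \ref{invthm}, concerns a compact Lie group $G$ acting on a compact manifold $M$. It states that the $G$-invariant maps $M\to N$ that are topologically stable under invariant perturbations, with $\phi$ equivariant, are open and dense. For $N=\R$ this belongs to equivariant Morse theory \cite{Wa}. For general $N$, smooth equivariant stability has an infinitesimal characterization \cite{Po,Bi2}, but it is not a dense property, already when $G$ is trivial.

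The third main result, Theorem \ref{hamthm}, concerns a compact Hamiltonian $G$-space $J:(S,\omega)\to\g^*$. An invariant Hamiltonian $h$ has a \textbf{reduced energy-momentum map}:
\begin{equation}\label{emintro}
([J],h):S\to (J(S)/G)\times\R.
\end{equation}
We show that (\ref{emintro}) is equivariantly topologically stable under perturbations of $h$, for an open and dense set of invariant $h$. No freeness of the action or regularity of momentum values is assumed. Note that $J$ stays fixed and is far from generic, so that stability theorems for generic diagrams of maps, such as \cite{Na}, do not apply. The closest earlier results that we know of are those of Patrick and Roberts \cite{PaRo} and of Sommerfeld \cite{So}, which describe the set of relative equilibria of a generic $h$.

\begin{Ex}
If $G$ is a torus, then (\ref{emintro}) is the energy-momentum map of Smale \cite{Sm}. Its bifurcation set consists of the values near which it is not a locally trivial topological fibration. For generic $h$, Theorem \ref{hamthm} shows that a small invariant perturbation changes neither the topological type of the bifurcation diagram, nor the level sets over it, nor the way in which these fit together.
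\end{Ex}

All three results come from one stability theorem, Theorem \ref{stabthm}. As in Mather's proof, we place a map in a finite-dimensional unfolding and apply Thom's second isotopy lemma to transverse slices. Our unfolding need not be stable. It accounts for a perturbation only modulo the square of an ideal defining the critical set, and we remove the remainder by the flow of a non-smooth vector field. Squares of Jacobian ideals were used for such a purpose by Tougeron \cite{To}, and vector fields of this kind by Kuo \cite{Ku1}. To verify Whitney regularity in the Hamiltonian case we use the principle that a regularity condition which holds generically along a homogeneous stratum holds everywhere along it. This is found in \cite{GWPL}, and for transverse momentum maps in the work of Mol \cite{Mol}.

\begin{Rem}
Theorem \ref{stabthm} applies to subanalytic sets, but it concerns maps of finite type, and we do not prove that these are dense on an arbitrary subanalytic set. For non-abelian $G$ we make no claim about the unreduced map $(J,h):S\to\g^*\times\R$.
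\end{Rem}

\textbf{\underline{Brief outline:}} Part 1 introduces homogeneous triples and maps of finite type, and proves that every map of finite type is a limit of stable maps (Theorem \ref{stabthm}). Part 2 gives a criterion for maps of finite type to be dense (Proposition \ref{critprop}) and verifies it in the three settings above (Theorems \ref{semithm}, \ref{invthm} and \ref{hamthm}).\\

\textbf{\underline{Conventions:}} Smooth means $C^\infty$. Manifolds are Hausdorff, second countable and without boundary, unless stated otherwise. Throughout, $N$ is a manifold of dimension $p\geq 1$. We realize it as a closed analytic submanifold of some $\R^q$, with a tubular neighbourhood $U$ and analytic normal projection $r:U\to N$. For compact $X\subset\R^n$, the space $C^\infty(X,\R^q)$ consists of the restrictions of smooth maps on $\R^n$, and it is topologized as a quotient of the Fr\'echet space $C^\infty(\R^n,\R^q)$. The maps with values in $N$ form the subspace $C^\infty(X,N)$. An isotopy is a continuous family of homeomorphisms, parametrized by $[0,1]$ and starting at the identity.

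\section{The stability theorem}

This part is devoted to the following result.

\begin{thm}\label{stabthm}
Let $(X,\cS,\pi)$ be a homogeneous triple (Definition \ref{tripledef}). Every map in $C^\infty(X,N)$ that is of finite type (Definition \ref{ftdef}) is a limit of stable maps (Definition \ref{stabdef}).
\end{thm}

Sections \ref{backsec} and \ref{ftsec} contain the definitions. In Section \ref{unfsec} we embed a polynomial approximation of the given map in the family of all polynomial maps of a large degree, and we establish a division property and a stratification for this family. In Section \ref{proofsec} we show that almost every nearby member of the family is stable.

\subsection{Background on stratified maps}\label{backsec}

\subsubsection{Thom maps}
Following \cite{GWPL}, by a \textbf{Whitney stratification} of a locally closed subset of a manifold we mean a locally finite partition into smooth submanifolds, any two of which satisfy Whitney's condition (b), and hence also condition (a). A smooth map $F$ between Whitney stratified sets is \textbf{stratified} if it sends each stratum submersively into a stratum. Let $\K_z$ be the kernel at $z$ of the differential of $F$ restricted to the stratum through $z$. A stratified map is a \textbf{Thom map} if $\K_z\subset\lim\K_{z_i}$ whenever $z_i\to z$, the $z_i$ lie in one stratum and the limit exists. We need two classical theorems. For the basic properties of subanalytic sets we refer to \cite{BiMi,DrMi}.

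\begin{thm}[{Hironaka, Hardt; see \cite[I.1.7]{GoMa}, \cite{DrMi}}]\label{hirthm}
Let $Z$ and $Z'$ be compact subanalytic sets and let $F:Z\to Z'$ be the restriction of an analytic map. Given finitely many subanalytic subsets of $Z$ and of $Z'$, there are finite Whitney stratifications of $Z$ and $Z'$ for which $F$ is stratified and the given subsets are unions of strata.
\end{thm}

\begin{thm}[{Thom's second isotopy lemma; \cite{Ma1}, \cite[II.5.8]{GWPL}}]\label{isothm}
Let $Z$ and $Z'$ be compact and let $I\supset[0,1]$ be an open interval. Suppose that $Z\times I\to Z'\times I$, $(z,\tau)\mapsto(F_\tau(z),\tau)$, is a Thom map for Whitney stratifications whose strata project submersively to $I$. Then there are isotopies $\phi_\tau$ of $Z$ and $\psi_\tau$ of $Z'$ with $F_\tau\circ\phi_\tau=\psi_\tau\circ F_0$, such that each of the paths $\tau\mapsto(\phi_\tau(z),\tau)$ and $\tau\mapsto(\psi_\tau(z'),\tau)$ stays in one stratum.
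\end{thm}

\subsubsection{Homogeneous triples}
Let $X\subset\R^n$ be a compact subanalytic set, $\cS$ a Whitney stratification of $X$ by finitely many subanalytic strata, and $\pi:\R^n\to\R^m$ a linear map that has constant rank on each stratum. For $x\in\Sigma\in\cS$, the \textbf{vertical space} at $x$ is:
\[
K_x:=T_x\Sigma\cap\ker(\pi).
\]
A \textbf{vertical field} is a Lipschitz vector field $\xi$ on $\R^n$ such that $\xi(x)\in K_x$ for all $x\in X$.

\begin{defi}\label{tripledef}
The triple $(X,\cS,\pi)$ is \textbf{homogeneous} if at least one of the following holds.
\begin{itemize}
\item[i)] $m=0$, and every vector in every $K_x$ is the value at $x$ of a vertical field.
\item[ii)] Every vector in every $K_x$ is the value at $x$ of a smooth vertical field.
\end{itemize}
\end{defi}

For the rest of Part 1 we fix a homogeneous triple and write $B:=\pi(X)$.

\begin{defi}\label{stabdef}
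Two maps $f,f'\in C^\infty(X,N)$ are \textbf{equivalent} if there are an isotopy $\phi_\tau$ of $X$ that preserves every stratum and a homeomorphism $\psi$ of $B\times N$ such that:
\[
(\pi,f')\circ\phi_1=\psi\circ(\pi,f).
\]
A map is \textbf{stable} if it lies in the interior of its equivalence class.
\end{defi}

The stable maps form an open set. If $m=0$, they are topologically stable in the sense of the introduction.

\begin{lemma}\label{flowlem}
Let $\xi$ be a locally Lipschitz, possibly time-dependent, vector field on an open subset of $\R^n$, with values in $K_x$ at the points $x\in X$. A trajectory of $\xi$ that meets $X$ lies in one stratum and in one fiber of $\pi$.
\end{lemma}

\begin{proof}
The field restricts to a locally Lipschitz field on each stratum. By uniqueness of trajectories, the set of times spent in a given stratum is therefore open. The union of these disjoint open sets is closed, because $X$ is closed. So one of them is the whole time interval. Finally, $\pi(\xi)=0$ on $X$.
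\end{proof}

\subsection{Maps of finite type}\label{ftsec}

\subsubsection{The local algebra}
We write $1$-jets of maps $\R^n\to N$ as triples $(x,y,A)$ with $A:\R^n\to T_yN$ linear. The set of \textbf{critical jets} is:
\[
W:=\{(x,y,A)\in J^1(\R^n,N)\mid x\in X,\ A(K_x)\neq T_yN\}.
\]
It is closed, since $X$ is closed and the vertical spaces are spanned by continuous vertical fields. Let $\I$ be the ideal of all smooth functions on $J^1(\R^n,N)$ that vanish on $W$. We denote by $\E_x$ the ring of germs of smooth functions at a point $x$ of a manifold, and by $\m_x$ its maximal ideal.

\begin{defi}\label{ftdef}
Let $f$ be a smooth map from a neighbourhood of $x\in X$ in $\R^n$ to $N$. Let $\mathcal{R}_x(f)$ be the quotient of $\E_x$ by the ideal generated by the components of $\pi-\pi(x)$ and $f-f(x)$, together with the germs $\alpha\circ j^1f$ for $\alpha\in\I$. We say that $f$ is of \textbf{finite type at $x$} if $\dim_\R\mathcal{R}_x(f)<\infty$, and of \textbf{finite type} if this holds at all $x\in X$.
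\end{defi}

The same definition makes sense for any closed set $X'\subset\R^{n'}$ partitioned into submanifolds, with a smooth map $\pi':\R^{n'}\to\R^{m'}$ and vertical spaces $K'$. We call $(X',K',\pi')$ a \textbf{model at $x$} if there are smooth germs $a:(\R^n,x)\to(\R^{n'},x')$ and $b:(\R^{n'},x')\to(\R^n,x)$ such that:
\begin{itemize}
\item $a$ and $b$ restrict to mutually inverse maps between the germs of $X$ and $X'$,
\item $\d a(K_z)=K'_{a(z)}$ for all $z\in X$ near $x$,
\item the components of $\pi-\pi(x)$ and those of $\pi'\circ a-\pi'(x')$ generate the same ideal of germs of smooth functions on $X$.
\end{itemize}

\begin{lemma}\label{modellem}
In this situation, if $f=f'\circ a$ on $X$ near $x$, then $\mathcal{R}_x(f)\cong\mathcal{R}_{x'}(f')$. In particular, being of finite type depends only on $f\vert_X$.
\end{lemma}

\begin{proof}
We work in a chart of $N$. Put $P_z:=\d f'_{a(z)}-\d f_z\circ\d b_{a(z)}$. For $z\in X$ this vanishes on $K'_{a(z)}$, because $f'=f\circ b$ on $X'$. Given $\alpha'\in\I'$, define:
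\[
\alpha(z,y,A):=\alpha'\big(a(z),\,y,\,A\circ\d b_{a(z)}+P_z\big).
\]
For $z\in X$, the last argument maps $K'_{a(z)}$ onto $A(K_z)$. So $\alpha$ is the germ at $j^1f(x)$ of an element of $\I$. Moreover, $\alpha\circ j^1f=\alpha'\circ j^1f'\circ a$ on $X$. Since functions vanishing on $X$ are zero in $\mathcal{R}_x(f)$, pull-back by $a$ induces a map $\mathcal{R}_{x'}(f')\to\mathcal{R}_x(f)$. By symmetry, pull-back by $b$ induces its inverse.
\end{proof}

\subsubsection{Openness}

\begin{lemma}\label{openlem}
Let $f$ be of finite type at each point of a compact set $X_0\subset X$. There are an integer $k$ and functions $\alpha_1,\dots,\alpha_l\in\I$ with common zero set $W$ such that:
\begin{equation}\label{mkeq}
\m_x^k\subset\J_x(f'):=\big(\alpha_1\circ j^1f',\dots,\alpha_l\circ j^1f',\ \pi-\pi(x),\ f'-f'(x)\big)
\end{equation}
for all $x\in X_0$ and all $f'$ whose $(k+1)$-jets along $X_0$ are close enough to those of $f$. In particular, the maps of finite type along $X_0$ form an open subset of $C^\infty(X,N)$.
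\end{lemma}

\begin{proof}
Fix $x\in X_0$ and let $k=\dim\mathcal{R}_x(f)$. As $\E_x/\m_x^{k+1}$ is finite-dimensional, finitely many $\alpha_j$ suffice to ensure that:
\[
\dim\E_x/(\J_x(f)+\m_x^{k+1})\leq k.
\]
The left-hand side is the corank of a matrix that depends continuously on $j^{k+1}f(x)$. Hence the inequality persists for nearby $x'$ and $f'$. It forces two consecutive terms of the chain $\J_{x'}(f')+\m_{x'}^i$, $0\leq i\leq k+1$, to coincide, and then Nakayama's lemma gives $\m_{x'}^k\subset\J_{x'}(f')$. Now cover $X_0$ by finitely many such neighbourhoods, take the largest $k$ and all the $\alpha_j$, and add one smooth function whose zero set is the closed set $W$.
\end{proof}

\subsection{The polynomial unfolding}\label{unfsec}

\subsubsection{The set-up}
Let $f\in C^\infty(X,N)$ be of finite type. Approximating an extension of $f$ by polynomials, we find a polynomial map $t_*:\R^n\to\R^q$ such that $t_*(X)\subset U$ and $r\circ t_*\vert_X$ is as close to $f$ as we wish. By Lemma \ref{openlem} we may assume that $r\circ t_*$ is of finite type. Let $k$ and $\alpha_1,\dots,\alpha_l$ be given by that lemma for the map $r\circ t_*$ and $X_0=X$. Fix a bounded open neighbourhood $D$ of $X$ with $t_*(\overline{D})\subset U$.

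Let $T$ be the vector space of polynomial maps $\R^n\to\R^q$ of degree at most $d$, where $d\geq\deg t_*$ will be chosen below. Let $T_\delta$ be the open ball of radius $\delta$ around $t_*$. We always take $\delta$ so small that $t(\overline{D})\subset U$ for all $t\in\overline{T_\delta}$, and that (\ref{mkeq}) holds for all the maps $f_t:=r\circ t$. Writing $Y:=\R^m\times N$, our \textbf{unfolding} is the analytic map:
\[
F:D\times T_\delta\to Y\times T_\delta,\qquad F(x,t)=(\pi(x),f_t(x),t).
\]
Put $Q_j(x,t):=\alpha_j(j^1f_t(x))$. The common zero set of these smooth functions is the \textbf{critical set}:
\[
C=\{(x,t)\in X\times T_\delta\mid \d f_t(K_x)\neq T_{f_t(x)}N\}.
\]
It is closed in $X\times T_\delta$. It is also subanalytic, because the tangent spaces of a subanalytic submanifold form a subanalytic family. By (\ref{mkeq}), each point of $C$ is isolated in its fiber of $F\vert_C$. These fibers are compact, and therefore finite.

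\subsubsection{Division of perturbations}
For a map $\Theta$ with values in $T$, we write $\Theta(y,t)(x)$ for the value at $x$ of the polynomial map $\Theta(y,t)$.

\begin{prop}\label{divprop}
One can choose $d$, and then $\delta$, such that the following hold.
\begin{itemize}
\item[a)] For every $\epsilon\in C^\infty(\R^n,\R^q)$ there are smooth maps $\Theta:Y\times T_\delta\to T$ and $u_{ij}:D\times T_\delta\to\R^q$ such that, on $D\times T_\delta$:
\begin{equation}\label{diveq}
\epsilon(x)=\Theta(F(x,t))(x)+\sum_{i,j}u_{ij}(x,t)\,Q_i(x,t)\,Q_j(x,t).
\end{equation}
\item[b)] If $\epsilon$ is close enough to zero, then $(\Theta,u)$ can be taken in any prescribed neighbourhood of zero for the compact-open $C^\infty$-topology.
\end{itemize}
\end{prop}

\begin{proof}
For $y\in Y$, let $C_y$ be the finite set of $x$ with $(x,t_*)\in C$ and $(\pi,f_{t_*})(x)=y$. These sets do not depend on $d$. They are the fibers of an analytic map on a compact subanalytic set, so their cardinality is bounded by some $s$. Choose $d$ so large that polynomials of degree at most $d$ realize arbitrary $2k$-jets at any $s$ points.

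We first solve (\ref{diveq}) for one $\epsilon$, with $\delta$ depending on $\epsilon$. For $y\in Y$, consider:
\[
\mathcal{M}_y:=\bigoplus_{x\in C_y}\E_{(x,t_*)}/(Q_1,\dots,Q_l)^2,
\]
viewed as a module over $\E_{(y,t_*)}$ via $F$. By (\ref{mkeq}), the space $\mathcal{M}_y/\m_{(y,t_*)}\mathcal{M}_y$ is a quotient of $\bigoplus_{x\in C_y}\E_x/\m_x^{2k}$. So it is finite-dimensional, and it is spanned by the monomials in $x$ of degree at most $d$. The Malgrange preparation theorem \cite[IV.3.6]{GoGu} says that a finitely generated module over the ring of germs on the source is finitely generated over that on the target, provided that its quotient by the maximal ideal of the target is finite-dimensional. We apply this to each summand. By Nakayama's lemma, the same monomials then generate $\mathcal{M}_y$. Hence there is a germ $\Theta_y:(Y\times T,(y,t_*))\to T$ such that the components of:
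\[
\epsilon_y(x,t):=\epsilon(x)-\Theta_y(F(x,t))(x)
\]
lie in $(Q_1,\dots,Q_l)^2$ on a neighbourhood of $C_y\times\{t_*\}$. Since $X$ is compact and $C$ is closed, this neighbourhood contains all points of $C$ above some neighbourhood $V_y\times T_{\delta_y}$ of $(y,t_*)$ on which $\Theta_y$ is defined. Outside $C$ the $Q_j$ generate the unit ideal. So the components of $\epsilon_y$ lie locally in $(Q_1,\dots,Q_l)^2$ on all of $F^{-1}(V_y\times T_{\delta_y})$.

Cover the compact set $(\pi,f_{t_*})(X)$ by finitely many $V_y$, choose functions $\chi_y$ with compact support in $V_y$ whose sum is $1$ near that set, and put $\Theta:=\sum\chi_y\Theta_y$. For small $\delta$, the components of $\epsilon(x)-\Theta(F(x,t))(x)$ lie in $(Q_1,\dots,Q_l)^2$ near each point of $X\times T_\delta$, and trivially so near the other points of $D\times T_\delta$. A partition of unity on $D\times T_\delta$ now gives the $u_{ij}$.

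It remains to make $\delta$ independent of $\epsilon$. For large integers $e$, the triples $(\epsilon,\Theta,u)$ that satisfy (\ref{diveq}) with $\delta=1/e$ form a Fr\'echet space, being a closed linear subspace of a product of such spaces. We have shown that the images of these countably many spaces under the projection to $\epsilon$ cover $C^\infty(\R^n,\R^q)$. By Baire's theorem one of the images is not meagre. By the open mapping theorem the corresponding projection is surjective and open. This proves $a$ and $b$.
\end{proof}

From now on $d$ and $\delta$ are fixed as in this proposition.

\subsubsection{Stratification of the unfolding}
Let $N_0$ be the intersection of $N$ with a large closed ball whose boundary is transverse to $N$, such that the interior of $N_0$ contains $f_t(X)$ for all $t\in\overline{T_\delta}$. Put $Y_0:=B\times N_0$. This is a compact subanalytic set.

\begin{prop}\label{thomprop}
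There are Whitney stratifications $\A$ of $X\times T_\delta$ and $\B$ of $Y_0\times T_\delta$ such that:
\begin{itemize}
\item[a)] the sets $\Sigma\times T_\delta$ (for $\Sigma\in\cS$) and $B\times\partial N_0\times T_\delta$ are unions of strata,
\item[b)] $F:X\times T_\delta\to Y_0\times T_\delta$ is a Thom map.
\end{itemize}
\end{prop}

\begin{proof}
Apply Theorem \ref{hirthm} over $\overline{T_\delta}$ and restrict to $T_\delta$. This gives finite Whitney stratifications $\A'$ and $\B$ that satisfy $a$, for which $F$ is stratified and $C$ is a union of strata. We keep $\B$ and coarsen $\A'$. Let $\A$ consist of the strata of $\A'$ contained in $C$, together with the non-empty sets:
\[
A(\Sigma,\Lambda):=\big((\Sigma\times T_\delta)\setminus C\big)\cap F^{-1}(\Lambda),\qquad \Sigma\in\cS,\ \Lambda\in\B.
\]
Each member of $\A$ is a union of strata of $\A'$.

We first check that $A(\Sigma,\Lambda)$ is a submanifold that is mapped submersively to $\Lambda$. On the manifold $Z:=(\Sigma\times T_\delta)\setminus C$ the map $F$ has constant rank, because its kernel:
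\[
\K_{(x,t)}=(K_x\cap\ker\d f_t)\times\{0\}
\]
has constant dimension $e:=\dim K_x-p$. So a small neighbourhood in $Z$ of a point $z\in A(\Sigma,\Lambda)$ is mapped submersively onto a submanifold $Z'$ of $Y\times T_\delta$. The stratum of $\A'$ through $z$ lies in $Z$ and is mapped submersively to $\Lambda$. Hence $Z'$ contains a neighbourhood of $F(z)$ in $\Lambda$. Near $z$, the set $A(\Sigma,\Lambda)$ is therefore the pre-image of a submanifold of $Z'$ under a submersion. This proves the claim, and shows that the kernel of $\d F$ on $A(\Sigma,\Lambda)$ is $\K$.

Next we check Thom's condition at a point $z$. If $z\in C$, the kernel at $z$ is zero, because $F\vert_C$ has finite fibers, and there is nothing to prove. Let $z=(x,t)\notin C$. Choose vertical fields $\xi_1,\dots,\xi_e$ whose values at $x$ form a basis of $\K_z$, and vertical fields $\eta_1,\dots,\eta_p$ whose values at $x$ are mapped by $\d f_t$ to a basis. Near $z$ there are unique functions $c_{ij}$ such that the fields:
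\[
\widehat{\xi}_i:=\xi_i-\sum_jc_{ij}\eta_j
\]
are annihilated by $\d f_{t'}$ at each point $(x',t')$. These fields are continuous, they lie in $\K$ at all nearby points of $X\times T_\delta$, and they span $\K_z$. Thom's condition at $z$ follows.

It remains to prove that each $A_1\in\A$ is Whitney regular over each other $A_0\in\A$ at every $z\in A_0$. Call $z$ \emph{good} if the stratum of $\A'$ through $z$ is open in $A_0$. At a good point regularity follows from that of $\A'$: a sequence in $A_1$ has a subsequence in a single stratum $A_1'\subset A_1$ of $\A'$, and the tangent spaces of $A_1$ contain those of $A_1'$. All points of $C$ are good. So let $z\notin C$. We distinguish the two cases of Definition \ref{tripledef}.

In case i), $F$ is a submersion to $N\times T_\delta$ on each $\Sigma\times T_\delta$ near $z$. Near $z$, the partition $\A$ is thus the transverse intersection of the Whitney stratifications $\cS\times T_\delta$ and $F^{-1}(\B)$. Such an intersection is Whitney regular \cite[I.1]{GWPL}.

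In case ii), we take the $\widehat{\xi}_i$ to be smooth. The fiber of $F\vert_{A_0}$ through $z$ is an $e$-dimensional manifold, and the strata of $\A'$ cut it into finitely many submanifolds. Those of dimension $e$ have dense union, and they come from strata of the same dimension as $A_0$. So good points are dense in this fiber. A composition of short flows of $\widehat{\xi}_1,\dots,\widehat{\xi}_e$ therefore moves $z$ to a good point. This composition is a local diffeomorphism of $\R^n\times T$. By Lemma \ref{flowlem} it preserves each $\Sigma\times T_\delta$, and on these sets it preserves $F$. Hence it preserves $\A$. As Whitney regularity is invariant under diffeomorphisms, it holds at $z$.
\end{proof}

\subsection{The proof}\label{proofsec}

\subsubsection{A transverse parameter}
By Sard's theorem, there are points $t_0\in T_\delta$ arbitrarily close to $t_*$ that are regular values of the projections $\Lambda\to T_\delta$ for all $\Lambda\in\B$. To prove Theorem \ref{stabthm} it suffices to show that $f_{t_0}\vert_X$ is stable for any such $t_0$.

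There are a closed ball $T'\subset T_\delta$ around $t_0$ and a constant $\kappa$ such that, at every point of $Y_0\times T'$, the projection from the tangent space of the stratum to $T$ has a right inverse of norm at most $\kappa$. Indeed, consider a sequence in one stratum that converges to a point of the compact set $Y_0\times\{t_0\}$ and has convergent tangent spaces. By Whitney's condition (a) the limit space projects onto $T$, so there are bounded right inverses along the tail of the sequence. Fix relatively compact open neighbourhoods $Y_1\subset Y$ of $Y_0$ and $D_1\subset D$ of $X$ with $F(D_1\times T')\subset Y_1\times T'$.

Let $f'\in C^\infty(X,N)$ be close to $f_{t_0}\vert_X$. We claim that:
\begin{equation}\label{epseq}
f'=r\circ(t_0+\epsilon)\vert_X
\end{equation}
for some small $\epsilon\in C^\infty(\R^n,\R^q)$. To see this, extend $f'-f_{t_0}\vert_X$ to a small map $\gamma$ on $\R^n$, and let $\widetilde{f}:=r\circ(f_{t_0}+\gamma)$ on $D$. Let $\Pi_y$ be the orthogonal projection onto the normal space of $N$ at $y$, and let $\chi$ be a fixed cut-off function supported in $D$ and equal to $1$ near $X$. Then:
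\[
\epsilon:=\chi\cdot\big(\widetilde{f}+\Pi_{\widetilde{f}}\,(t_0-f_{t_0})-t_0\big)
\]
depends continuously on $\gamma$, vanishes for $\gamma=0$ and satisfies (\ref{epseq}).

Choose $(\Theta,u)$ as in Proposition \ref{divprop}. By taking $f'$ close enough to $f_{t_0}\vert_X$, we can make $\Theta$ and $u$ as $C^1$-small as we like on $\overline{Y_1}\times T'$ and $\overline{D_1}\times T'$. We will use this finitely many times. Let $I:=(-1,2)$. By the contraction principle, for $\tau\in I$, $y\in Y_1$ and $x\in D_1$ the equations:
\[
t=t_0+\tau\,\Theta(y,t)\qquad\&\qquad t=t_0+\tau\,\Theta(F(x,t))
\]
have unique solutions $t=\theta_\tau(y)$ and $t=\vartheta_\tau(x)$ in $T'$. These are smooth, lie in the interior of $T'$ and are $C^1$-close to the constant $t_0$. Define:
\[
g_\tau(x):=f_{\vartheta_\tau(x)}(x).
\]
Then $g_0=f_{t_0}$, and by uniqueness of the solutions:
\begin{equation}\label{thetaeq}
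\vartheta_\tau(x)=\theta_\tau(\pi(x),g_\tau(x)).
\end{equation}
We will show that $g_1\vert_X$ is equivalent both to $f_{t_0}\vert_X$ and to $f'$.

\subsubsection{Moving the slice}

\begin{lemma}\label{slicelem}
The maps $g_0\vert_X$ and $g_1\vert_X$ are equivalent.
\end{lemma}

\begin{proof}
We work over the interior of $T'$. Put $H_\tau(y,t):=t-\tau\Theta(y,t)$. If $2\kappa\|\d\Theta\|<1$, then each $H_\tau$ is a submersion on every stratum of $\B$. Since $F$ is stratified, $H_\tau\circ F$ is then a submersion on every stratum of $\A$. Consider the submanifolds:
\[
\Gamma:=\{(y,t,\tau)\mid H_\tau(y,t)=t_0\}\qquad\&\qquad\widetilde{\Gamma}:=(F\times\mathrm{id}_I)^{-1}(\Gamma),
\]
which are the graphs of $\theta$ and $\vartheta$ over $Y_1\times I$ and $D_1\times I$. They are transverse to $\B\times I$ and $\A\times I$. Intersecting, we obtain Whitney stratifications of the graphs over $Y_0\times I$ and $X\times I$, whose strata project submersively to $I$. Because $\widetilde{\Gamma}$ is the full pre-image of $\Gamma$, the restriction of $F\times\mathrm{id}_I$ is stratified and has the same kernels as $F$. So it is a Thom map. By (\ref{thetaeq}), in the coordinates of the graphs it reads:
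\[
X\times I\to Y_0\times I,\qquad(x,\tau)\mapsto(\pi(x),g_\tau(x),\tau).
\]
Theorem \ref{isothm} provides isotopies $\phi_\tau$ of $X$ and $\psi_\tau$ of $Y_0$ with $(\pi,g_\tau)\circ\phi_\tau=\psi_\tau\circ(\pi,g_0)$. By Proposition \ref{thomprop}$a$, they preserve the strata of $\cS$ and the set $B\times\partial N_0$, respectively. To extend $\psi_1$ to $B\times N$, choose a collar $\partial N_0\times[0,1]$ on the outside of $N_0$. On $(B\times\partial N_0)\times[0,1]$ use the map $(y,s)\mapsto(\psi_{1-s}(y),s)$, and beyond it use the identity.
\end{proof}

\subsubsection{Removing the remainder}

\begin{lemma}\label{remlem}
The maps $g_1\vert_X$ and $f'$ are equivalent.
\end{lemma}

\begin{proof}
Below, $c$ denotes positive constants that do not depend on $f'$. On $D_1$, put:
\[
P(x):=\vartheta_1(x)(x),\qquad w_j(x):=Q_j(x,\vartheta_1(x)),\qquad R(x):=\sum_{i,j}u_{ij}(x,\vartheta_1(x))\,w_i(x)\,w_j(x),
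\]
and let $w:=(\sum w_j^2)^{1/2}$. Substituting $t=\vartheta_1(x)$ in (\ref{diveq}) gives $t_0+\epsilon=P+R$. So the family:
\[
G_\sigma:=r\circ(P+\sigma R),\qquad\sigma\in[0,1],
\]
joins $G_0=g_1$ to an extension $G_1$ of $f'$. The functions $w_j$ are uniformly bounded in $C^1$ along $X$. Hence, on $X$ we have:
\begin{equation}\label{Rest}
|R|\leq\lambda w^2\qquad\&\qquad\|\d R\|\leq\lambda w,
\end{equation}
where $\lambda>0$ can be made as small as we like.

For $x\in X$, let $A_x$ be the differential at $x$ of the map $f_t$, with the parameter frozen at $t=\vartheta_1(x)$. Define:
\[
\nu(x):=\min\big\{\|\beta\circ A_x\vert_{K_x}\|\ \big\vert\ \beta\in T^*_{g_1(x)}N,\ |\beta|=1\big\}.
\]
If $\beta$ attains the minimum, then subtracting from $A_x$ a map of rank at most one and of norm $\nu(x)$ makes $\beta\circ A_x$ vanish on $K_x$. The resulting jet lies in $W$, where the $\alpha_j$ vanish. All these jets stay in a fixed compact set, so that:
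\begin{equation}\label{wnu}
w\leq c\,\nu\quad\text{on }X.
\end{equation}

Let $x\in X$ with $w(x)>0$. Then $\nu(x)>0$, and there is a $p$-dimensional subspace $K^+_x\subset K_x$ on which $|A_xv|\geq\nu(x)|v|$. Differentiating $g_1$ along $v\in K_x$, and using (\ref{thetaeq}) and $\pi(v)=0$, we find:
\[
\d g_1(v)=A_xv+E_x(\d g_1(v)).
\]
Here $E_x$ is the derivative of $\theta_1$ in the direction of $N$, followed by the derivative of $f_t(x)$ with respect to $t$. We may assume that $\|E_x\|\leq1$, so that $|\d g_1(v)|\geq\frac12\nu(x)|v|$ on $K_x^+$. Furthermore, viewing all maps as $\R^q$-valued, (\ref{Rest}) and (\ref{wnu}) give:
\[
\|\d G_\sigma-\d g_1\|\leq c\,(|R|+\|\d R\|)\leq c\,\lambda\,\nu.
\]
For small $\lambda$ we conclude that $|\d G_\sigma(v)|\geq\frac14\nu(x)|v|$ on $K_x^+$. Thus $\d G_\sigma$ maps $K_x^+$ isomorphically onto $T_{G_\sigma(x)}N$. Since $|\partial_\sigma G_\sigma|\leq c\,w^2$, the equation:
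\begin{equation}\label{homoleq}
\d G_\sigma(\xi)=-\partial_\sigma G_\sigma
\end{equation}
has a unique solution $\xi\in K_x^+$, and it satisfies $|\xi|\leq c\,w^2/\nu\leq c\,w$.

Given such an $x$ and $\sigma\in[0,1]$, choose vertical fields $\eta_1,\dots,\eta_p$ whose values at $x$ form a basis of $K_x^+$. Near $(x,\sigma)$ in $\R^n\times[0,1]$, a unique linear combination of the $\eta_i$ solves (\ref{homoleq}), and its coefficients are Lipschitz. Since $w(x)>0$, it satisfies the above bound with $c$ replaced by $2c$ on a smaller neighbourhood. Patching these local solutions with a partition of unity, we obtain a locally Lipschitz, time-dependent vector field $\xi_\sigma$ on a neighbourhood of $X\cap\{w>0\}$. At the points of this set it is vertical, solves (\ref{homoleq}) and satisfies $|\xi_\sigma|\leq c\,w$.

By Lemma \ref{flowlem}, a trajectory through a point of $X$ stays in one stratum and in one fiber of $\pi$. Along it we have $|\frac{\d}{\d\sigma}w|\leq c\,w$, so $w$ changes by at most a bounded factor. The trajectory thus stays in a compact subset of $X\cap\{w>0\}$, and exists for all $\sigma\in[0,1]$, whatever its initial time. We obtain an isotopy $\phi_\sigma$ of $X\cap\{w>0\}$ with:
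\[
|\phi_\sigma(x)-x|\leq c\,w(x)\qquad\&\qquad G_\sigma\circ\phi_\sigma=G_0.
\]
By the inequality, $\phi_\sigma$ extends by the identity to a continuous family of bijections of the compact set $X$, that is, to an isotopy. The equality persists where $w=0$, because $R$ vanishes there. So $(\pi,f')\circ\phi_1=(\pi,g_1)$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stabthm}]
By Lemmas \ref{slicelem} and \ref{remlem}, every $f'$ close enough to $f_{t_0}\vert_X$ is equivalent to it. So $f_{t_0}\vert_X$ is stable. By the choice of $t_*$ and $t_0$, this map can be taken arbitrarily close to the given map of finite type.
\end{proof}

\section{The density theorems}

In view of Theorem \ref{stabthm}, stable maps are dense on any homogeneous triple on which maps of finite type are dense. In Section \ref{critsec} we reduce the latter property to a bound on the dimension of a complex analytic set containing the critical jets. We verify this bound for semianalytic sets in Section \ref{semisec}, for orbit spaces in Section \ref{orbsec} and for Hamiltonian actions in Section \ref{hamsec}. Complex spaces and groups are written in boldface.

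\subsection{A criterion for density of maps of finite type}\label{critsec}

\begin{defi}\label{smalldef}
A model $(X',K',\pi')$ at $x$, with base point $x'\in\R^{n'}$, is \textbf{small} if $\pi'$ is polynomial and there are an open neighbourhood $\mathbf{U}$ of $x'$ in $\C^{n'}$ and a closed complex analytic subset $\mathbf{W}\subset\mathbf{U}\times\Hom(\C^{n'},\C^p)$ such that:
\begin{itemize}
\item[i)] $\mathbf{W}$ contains all real pairs $(z,A)$ with $z\in X'\cap\mathbf{U}$ and $A(K'_z)\neq\R^p$,
\item[ii)] all fibers of $\mathbf{W}\to\C^{m'}$, $(z,A)\mapsto\pi'(z)$, have dimension at most $n'p+p-1$.
\end{itemize}
\end{defi}

\begin{prop}\label{critprop}
If a homogeneous triple has a small model at every point, then the stable maps are open and dense in $C^\infty(X,N)$.
\end{prop}

The proof uses the following dimension count.

\begin{lemma}\label{countlem}
Consider a small model and a large enough integer $d$. Almost every real polynomial map $t:\R^{n'}\to\R^p$ of degree at most $d$ is of finite type at all points of $X'\cap\mathbf{U}$.
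\end{lemma}

\begin{proof}
Let $s:=m'+p+1$. Let $\mathbf{T}$ be the space of complex polynomial maps of degree at most $d$, with $d$ so large that they realize arbitrary $1$-jets at any $s$ points. Consider the analytic set of tuples $(z_1,\dots,z_s,t)$ in which the $z_i\in\mathbf{U}$ are distinct, $(z_i,\d t_{z_i})\in\mathbf{W}$ for all $i$, and $(\pi',t)$ takes the same value at all $z_i$. By ii), the pairs $(z_i,\d t_{z_i})$ and the common value of $t$ range in a set of dimension at most $m'+s(n'p+p-1)+p$. Prescribing them imposes $s(n'p+p)$ independent affine conditions on $t$. So our set has dimension at most:
\[
\dim\mathbf{T}+m'+p-s<\dim\mathbf{T}.
\]
Its image in $\mathbf{T}$ lies in a countable union of complex submanifolds of positive codimension. It therefore meets the real polynomial maps in a set of measure zero.

Let $t$ be real and outside this image, and let $z_0\in X'\cap\mathbf{U}$. Choose holomorphic equations $h_i$ for $\mathbf{W}$ near $(z_0,\d t_{z_0})$. The functions $h_i(z,\d t_z)$, together with the components of $\pi'-\pi'(z_0)$ and $t-t(z_0)$, have fewer than $s$ common zeros. By the Nullstellensatz, the ideal that they generate in $\C\{z-z_0\}$ contains all monomials of some degree. Restrict the resulting identities to real $z$ and take real parts. By i), the real and imaginary parts of the $h_i$ on real points are germs of elements of $\I'$. Hence $\mathcal{R}_{z_0}(t)$ is finite-dimensional.
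\end{proof}

\begin{proof}[Proof of Proposition \ref{critprop}]
By Theorem \ref{stabthm} it is enough to approximate a given $f$ by maps of finite type. Extend $f$ to an $N$-valued map near $X$. Cover $X$ by finitely many compact sets $X_i$, each with a cut-off function $\chi_i$ equal to $1$ near $X_i$. We take the supports so small that each lies in the domain of a small model, with maps $a_i$ and $b_i$, is sent by $a_i$ into the corresponding $\mathbf{U}$, and is sent by $f$ into a chart $\R^p$ of $N$.

By Lemma \ref{countlem}, near $a_1(X\cap\mathrm{supp}\,\chi_1)$ we can approximate $f\circ b_1$ in the $C^\infty$-topology by a polynomial map $t$ of finite type. The map:
\[
f+\chi_1\cdot(t-f\circ b_1)\circ a_1
\]
is close to $f$ near $X$, and it equals $t\circ a_1$ on $X$ near $X_1$. By Lemma \ref{modellem} it is of finite type along $X_1$. Now repeat this for $X_2,X_3,\dots$. By Lemma \ref{openlem}, small enough modifications preserve what was achieved in the earlier steps.
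\end{proof}

\subsection{Semianalytic sets}\label{semisec}

\begin{thm}\label{semithm}
Let $X\subset\R^n$ be a compact semianalytic set and let $N$ be a manifold. The topologically stable maps are open and dense in $C^\infty(X,N)$.
\end{thm}

This covers compact semialgebraic sets and, by Grauert's embedding theorem, compact semianalytic subsets of any analytic manifold, such as real and complex projective varieties. The vertical fields are supplied by the existence of Lipschitz stratifications in the sense of Mostowski.

\begin{thm}[\cite{Pa}]\label{parthm}
A compact semianalytic set $X$ has a finite filtration by closed semianalytic sets $X^j$, with $X^j\setminus X^{j-1}$ empty or a submanifold of dimension $j$, that has the following property. If $X^{j-1}\subset Z\subset X^j$, then every Lipschitz vector field on $Z$ that is tangent to the strata extends to a Lipschitz vector field on $X$ that is tangent to the strata.
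\end{thm}

Such a stratification satisfies Verdier's condition (w), and hence Whitney's condition (b) \cite{Ku2}. Smallness follows from the next lemma.

\begin{lemma}\label{conormallem}
A model with $m'=0$ and finitely many semianalytic strata is small.
\end{lemma}

\begin{proof}
It suffices to treat one stratum $\Sigma$ with $x'\in\overline{\Sigma}$, and then take the union. Let $e:=\dim\Sigma$. The germ of $\Sigma$ at $x'$ lies in a real analytic germ of dimension $e$ \cite[Section 2]{BiMi}. Let $\mathbf{Z}\subset\mathbf{U}$ represent its complexification, which has complex dimension $e$. Let $\mathbf{Z}^\circ$ be the set of regular points of dimension $e$, and let $\mathbf{W}$ be the closure in $\mathbf{U}\times\Hom(\C^{n'},\C^p)$ of:
\[
\{(z,A)\mid z\in\mathbf{Z}^\circ,\ A(T_z\mathbf{Z})\neq\C^p\}.
\]
The condition on $A$ is the vanishing of minors formed from $A$ and the differentials of local generators of the ideal of $\mathbf{Z}$. So this set is a difference of analytic sets, and $\mathbf{W}$ is analytic of the same dimension. That dimension is:
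\begin{equation}\label{dimeq}
e+n'p-\max(e-p+1,0)\leq n'p+p-1.
\end{equation}
The real points of $\mathbf{Z}\setminus\mathbf{Z}^\circ$ form a set of dimension less than $e$. Hence $\Sigma\cap\mathbf{Z}^\circ$ is dense in $\Sigma\cap\mathbf{U}$. At its points we have $T_z\mathbf{Z}=T_z\Sigma\otimes\C$, so $\mathbf{W}$ contains the real pairs $(z,A)$ over them with $A(T_z\Sigma)\neq\R^p$. Such pairs form a locally trivial bundle over $\Sigma$. Since $\mathbf{W}$ is closed, it contains them over all of $\Sigma\cap\mathbf{U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semithm}]
Let $\cS$ be the stratification of Theorem \ref{parthm} and take $m=0$. Let $v$ be tangent to the stratum at $x\in X^j\setminus X^{j-1}$. The field on $X^{j-1}\cup\{x\}$ that equals $v$ at $x$ and vanishes elsewhere is Lipschitz. It extends to $X$ by Theorem \ref{parthm}, and then to a Lipschitz field on $\R^n$. So the triple is homogeneous. By Lemma \ref{conormallem} it is a small model of itself at every point. Proposition \ref{critprop} now gives density, and openness is immediate from the definition.
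\end{proof}

\subsection{Orbit spaces}\label{orbsec}

\begin{thm}\label{invthm}
Let a compact Lie group $G$ act smoothly on a compact manifold $M$, and let $N$ be a manifold. There is an open and dense subset of the space $C^\infty(M,N)^G$ of invariant maps, all of whose members $f$ have the following property. For every invariant $f'$ close enough to $f$, there are an equivariant homeomorphism $\Phi$ of $M$ and a homeomorphism $\psi$ of $N$ with $f'\circ\Phi=\psi\circ f$.
\end{thm}

\subsubsection{Background on orbit spaces}\label{orbback}
We may assume that $M$ is an invariant analytic submanifold of a representation of $G$ \cite{MaSh}. Let $\rho$ be a \textbf{Hilbert map} of this representation, that is, a map to some $\R^n$ whose components generate the algebra of invariant polynomials. It identifies $M/G$ with the compact subanalytic set $X:=\rho(M)$. We use the following facts.
\begin{itemize}
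\item[a)] Every invariant smooth function on $M$ is a smooth function of $\rho$ \cite{Sch}. By the open mapping theorem, $\rho^*$ is therefore a homeomorphism from $C^\infty(X,N)$ onto $C^\infty(M,N)^G$. Moreover, every invariant smooth vector field on $M$ is $\rho$-related to a compactly supported smooth vector field on $\R^n$.
\item[b)] The connected components of the orbit types form a Whitney stratification of $X$. For the orbit space of a representation, the strata are semialgebraic and finite in number \cite{Bi1,Bi2}.
\item[c)] An isotopy of $M/G$ that preserves orbit types is covered by an equivariant homotopy of the identity of $M$. This is Palais' covering homotopy theorem \cite[II.7.3]{Br}. Each map in this homotopy covers a bijection and sends every orbit onto one of the same type. So it is bijective, and hence a homeomorphism.
\end{itemize}

\subsubsection{The proof}

\begin{proof}[Proof of Theorem \ref{invthm}]
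Take $m=0$ and let $\cS$ be the stratification in $b$. Its strata are subanalytic, because the orbit types in a representation are semialgebraic. The tangent space of the stratum at $\rho(z)$ is the image of $(T_zM)^{G_z}$, and every vector in $(T_zM)^{G_z}$ extends to an invariant vector field. By $a$, the triple is therefore homogeneous. By the slice theorem and \cite{Sch}, the image of a Hilbert map of the slice representation at $z$ is a model at $\rho(z)$. This model is small, by $b$ and Lemma \ref{conormallem}. So Proposition \ref{critprop} applies, and $c$ lifts the resulting isotopies to $M$.
\end{proof}

\subsection{Energy-momentum maps}\label{hamsec}

\begin{thm}\label{hamthm}
Let $G$ be a compact Lie group, let $J:(S,\omega)\to\g^*$ be a compact Hamiltonian $G$-space and let $N$ be a manifold. There is an open and dense subset of $C^\infty(S,N)^G$, all of whose members $h$ have the following property. For every invariant $h'$ close enough to $h$, there are an equivariant homeomorphism $\Phi$ of $S$ and a homeomorphism $\psi$ of $(J(S)/G)\times N$ such that:
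\[
([J],h')\circ\Phi=\psi\circ([J],h).
\]
\end{thm}

The statement in the introduction is the case $N=\R$.

\subsubsection{The homogeneous triple}
For a Hamiltonian $G$-space $S$, compact or not, write $\underline{J}:S/G\to\g^*/G$ for the map induced by $J$. We rely on the following results of Mol, which refine the stratification theorem of Sjamaar and Lerman \cite{SjLe}.

\begin{thm}[{\cite[Sections 1.5, 2.2 and 2.4]{Mol}}]\label{molthm}
Partition $S/G$ according to the conjugacy class of the pair $(G_{J(z)},G_z)$, and pass to connected components.
\begin{itemize}
\item[a)] This is a Whitney stratification, and $\underline{J}$ has constant rank on each stratum.
\item[b)] Each stratum is a Poisson submanifold of $S/G$. Its symplectic leaves are the connected components of the fibers of the restriction of $\underline{J}$.
\item[c)] Let $z\in S$, $L:=G_{J(z)}$ and $H:=G_z$. Let $V$ be the symplectic normal representation at $z$, and let $\h^0\subset\fl^*$ be the annihilator of $\h$. Consider the Hamiltonian $L$-space:
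\[
E:=L\times_H(\h^0\oplus V),
\]
obtained from $T^*L\times V$ by symplectic reduction with respect to $H$. There are isomorphisms of the germs of source and target that identify $\underline{J}$ at the orbit of $z$ with $\underline{J_E}:E/L\to\fl^*/L$ at the zero section. They respect smooth functions and the stratifications.
\end{itemize}
\end{thm}

As in Subsection \ref{orbback}, we view the compact manifold $S$ as an invariant analytic submanifold of a representation. We may also assume that $J$ is analytic (compare \cite{KuLo}). Indeed, write $\omega=\omega_0+\d\beta$, where $\omega_0$ is harmonic for the induced metric, hence analytic and invariant, and $\beta$ is invariant. Approximate $\beta$ by an invariant analytic form $\beta'$. By the equivariant Moser argument, $\omega$ is equivariantly diffeomorphic to the analytic form $\omega_0+\d\beta'$. A momentum map for the latter has analytic differential, so it is analytic.

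Let $\rho$ be a Hilbert map of the ambient representation and $\rho_{\g}:\g^*\to\R^m$ one of the coadjoint representation. Let $X\cong S/G$ be the image of $S$ under $(\rho_\g\circ J,\rho)$, and let $\pi$ be the projection onto the first $m$ coordinates. Then $\pi(X)\cong J(S)/G$, and fact $a$ of Subsection \ref{orbback} remains valid for this embedding. Let $\cS$ be the stratification of Theorem \ref{molthm}. Its strata are subanalytic, because $J$ is analytic and the conjugacy class of $(G_\mu,G_z)$ is fixed by a semialgebraic condition on $(\mu,z)$. By Theorem \ref{molthm}$b$, the Hamiltonian vector fields of invariant functions descend to smooth vertical fields that span every $K_x$. So $(X,\cS,\pi)$ is a homogeneous triple.

\subsubsection{The complexified local model}
Let $E$ be as in Theorem \ref{molthm}$c$. Carrying out the same reduction for the complexified groups gives a smooth affine symplectic variety:
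\[
\mathbf{E}=\mathbf{L}\times_{\mathbf{H}}(\h^0\oplus V)_\C,
\]
with an algebraic momentum map $\mathbf{J}:\mathbf{E}\to\fl_\C^*$. Its invariant regular functions are the $H$-invariant polynomials on $(\h^0\oplus V)_\C$. Choose real generators $\varrho=(\varrho_1,\dots,\varrho_{n'})$ of these, and a Hilbert map $\rho_\fl$ of $\fl^*$. There are a real polynomial map $\pi'$ and real polynomials $b_{ij}$ with:
\[
\rho_\fl\circ\mathbf{J}=\pi'\circ\varrho\qquad\&\qquad\{\varrho_i,\varrho_j\}=b_{ij}\circ\varrho.
\]
The image $\mathbf{X}:=\varrho(\mathbf{E})$ is a closed subvariety of $\C^{n'}$, isomorphic to the affine quotient of $\mathbf{E}$. For $x\in\mathbf{X}$, let $\mathbf{K}_x$ be the column space of the matrix $(b_{ij}(x))$. It is spanned by the projections of the Hamiltonian vector fields of the $\varrho_i$.

By Theorem \ref{molthm}$c$, the set $X':=\varrho(E)$ with the map $\pi'$ is a model of our triple at the orbit of $z$. Here the condition on ideals holds because both ideals are generated by the pull-back of the maximal ideal of the target. By Theorem \ref{molthm}$b$ applied to $E$, we have $\mathbf{K}_x=K'_x\otimes\C$ for $x\in X'$.

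The following lemma expresses the known finiteness of the number of symplectic leaves in the fibers of such a quotient (compare \cite{Lo}). We prove it in the form that we need.

\begin{lemma}\label{leaflem}
Let $\mathbf{Z}$ be an irreducible locally closed subvariety of a fiber of $\pi'\vert_{\mathbf{X}}$, on which $\mathbf{K}_x$ has constant dimension $e$. Then $\dim\mathbf{Z}\leq e$.
\end{lemma}

\begin{proof}
For a reductive subgroup $\mathbf{R}\subset\mathbf{L}$, let $\mathbf{E}_{\mathbf{R}}$ be the set of points with closed orbit and stabilizer $\mathbf{R}$. We use two consequences of Luna's slice theorem \cite{Lu}. First, these sets are locally closed, and the images of finitely many of them cover $\mathbf{X}$. Second, at $y\in\mathbf{E}_{\mathbf{R}}$ the differentials of invariant functions are exactly the $\mathbf{R}$-invariant covectors that annihilate $\fl_\C\cdot y$. The symplectic orthogonal of $\fl_\C\cdot y$ is $\ker\d\mathbf{J}_y$, so the second fact gives:
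\begin{equation}\label{lunaeq}
\mathbf{K}_{\varrho(y)}=\d\varrho\big((\ker\d\mathbf{J}_y)^{\mathbf{R}}\big).
\end{equation}

A fiber of $\rho_\fl$ in $\fl_\C^*$ consists of finitely many coadjoint orbits \cite{Ko}. Hence some $\mathbf{E}_{\mathbf{R}}$ contains a smooth locally closed subvariety $\widetilde{\mathbf{Z}}$ that is mapped dominantly to $\mathbf{Z}$ by $\varrho$, and into a single coadjoint orbit by $\mathbf{J}$. Choose $y\in\widetilde{\mathbf{Z}}$ at which $\d\varrho(T_y\widetilde{\mathbf{Z}})$ has dimension $\dim\mathbf{Z}$, and let $v\in T_y\widetilde{\mathbf{Z}}$. The vector $v$ is fixed by $\mathbf{R}$, and $\d\mathbf{J}(v)=\zeta\cdot\mathbf{J}(y)$ for some $\zeta\in\fl_\C$. Since $\mathbf{R}$ is reductive, we can take $\zeta$ to be fixed by $\mathbf{R}$ as well. Then $v-\zeta\cdot y$ lies in $(\ker\d\mathbf{J}_y)^{\mathbf{R}}$. As $\d\varrho(\zeta\cdot y)=0$, equation (\ref{lunaeq}) shows that $\d\varrho(v)\in\mathbf{K}_{\varrho(y)}$. So $\dim\mathbf{Z}\leq e$.
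\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{hamthm}]
For the model above, consider the closed algebraic set:
\[
\mathbf{W}:=\{(x,A)\in\mathbf{X}\times\Hom(\C^{n'},\C^p)\mid A(\mathbf{K}_x)\neq\C^p\}.
\]
It satisfies condition i) of Definition \ref{smalldef}, because $\mathbf{K}_x=K'_x\otimes\C$ on $X'$. In a fiber of $\pi'\vert_{\mathbf{X}}$, the locus where $\dim\mathbf{K}_x=e$ has dimension at most $e$, by Lemma \ref{leaflem}. Over each of its points, the condition on $A$ has codimension $\max(e-p+1,0)$. So condition ii) follows from (\ref{dimeq}), and the model is small. By Proposition \ref{critprop}, the stable maps are open and dense in $C^\infty(X,N)\cong C^\infty(S,N)^G$. The isotopies of Definition \ref{stabdef} preserve $\cS$, and hence the orbit types. By fact $c$ of Subsection \ref{orbback} they lift to $S$, which gives the equivariant homeomorphism $\Phi$.
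\end{proof}

\end{document}
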